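\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cc}{\mathscr C}
\newcommand{\Pp}{\mathcal P}
\newcommand{\so}{\mathrm{so}}
\newcommand{\wcol}{\mathrm{wcol}}
\newcommand{\WR}{\mathsf{WReach}}
\newcommand{\Ball}{\mathsf{Ball}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\depth}{\mathrm{depth}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Strong odd colorings of balls:\\ the exact sparsity condition and single-exponential bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

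\begin{document}
\maketitle

\begin{abstract}
Pilipczuk showed that the graphs of a class of bounded expansion can be properly colored with boundedly many colors so that each color present in a ball of radius $d$ is present there an odd number of times. For each $d\ge1$ separately, we determine all subgraph-closed classes with this property: they are the classes whose minors of depth $d-\frac12$ have bounded chromatic number. In such classes one can even handle all radii up to $d$ at once, and any modulus in place of $2$. We also replace the tower-type bound of the original proof by a bound that is single-exponential in a weak coloring number, which is optimal. Further, we show that $n^{o(1)}$ colors suffice in nowhere dense classes, and that $K_t$-minor-free graphs have strong odd chromatic number $2^{O(t\log t)}$.
\end{abstract}

\section{Introduction}

A \emph{strong odd coloring} of a graph, as defined by Kwon and Park~\cite{KP}, is a proper coloring in which each color that occurs in the neighborhood of a vertex occurs there an odd number of times. The least number of colors in such a coloring is the \emph{strong odd chromatic number}. It is bounded on planar graphs (Caro et al.~\cite{CPST}), on proper minor-closed classes (Goetze et al.~\cite{GKKPPU}), and on graphs of maximum average degree below $4-\varepsilon$ (Choi and Chu~\cite{CC}).

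Our starting point is a theorem of Pilipczuk about balls of arbitrary radius. For $m\ge2$, call a coloring \emph{$m$-odd on} a set $S$ if each color that occurs in $S$ occurs there $1 \bmod m$ times. For a graph $G$ and $d\ge1$, let
\begin{itemize}
\item $\so_d(G)$ be the least number of colors in a proper coloring that is $2$-odd on all balls of radius $d$;
\item $\so^m_{\le d}(G)$ be the least number of colors in a proper coloring that is $m$-odd on all balls of radius at most $d$.
\end{itemize}
Thus $\so_d(G)\le \so^2_{\le d}(G)$, and $\so_1(G)$ is the strong odd chromatic number. Pilipczuk~\cite{Pil} proved that every $\so_d$ is bounded on every class of bounded expansion, and remarked that his method adapts to other moduli. His proof does not say how much sparsity a given radius requires, and its bound is of tower type.

\medskip
Our main result identifies the exact condition, for every radius. A class is \emph{monotone} if it is closed under taking subgraphs. Following Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{Sparsity}, a graph $H$ is a \emph{depth-$(d-\frac12)$ minor} of $G$ if $G$ contains disjoint rooted trees $T_x$, $x\in V(H)$, with all vertices at depth at most $d$, such that for every edge $xy$ of $H$ there are adjacent vertices $p\in T_x$ and $q\in T_y$ that are not both at depth $d$.

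\begin{theorem}\label{thm:main}
For every $d\ge1$ and every monotone graph class $\Cc$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\so_d$ is bounded on $\Cc$.
\item[(b)] For every $m\ge2$, $\so^m_{\le d}$ is bounded on $\Cc$.
\item[(c)] The depth-$(d-\frac12)$ minors of the graphs in $\Cc$ have bounded chromatic number.
\end{enumerate}
The implication from (c) to (b) holds for all classes, monotone or not.
\end{theorem}

Bounded expansion restricts the density of minors at every depth. Condition (c) involves a single depth, and it permits dense minors at that depth. The statement is modeled on Dvo\v{r}\'ak's characterization of bounded acyclic chromatic number by forbidden subdivisions~\cite{Dv08}. For $d\ge2$, however, the minors in (c) cannot be replaced by subdivisions. Examples for both points are given in Section~\ref{sec:main}.

Our second result is quantitative. It is expressed through the weak coloring numbers $\wcol_\rho$ and the semi-ladder index, both defined in Section~\ref{sec:prelim}.

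\begin{theorem}\label{thm:bounds}
Let $d\ge1$ and $m\ge2$. Let $G$ be a graph, let $s=\wcol_{4d}(G)$, and let $\ell$ be the semi-ladder index of the family of balls of radius at most $d$ in $G$. Then
\[
\so^m_{\le d}(G)\le\min\Bigl\{\bigl(1+m(d+1)\bigr)^{s},\ \bigl(1+m(d+1)s\bigr)^{\ell+1}\Bigr\}.
\]
Conversely, for every $s\ge1$ there is a graph $G$ with $\wcol_{4d}(G)\le s$ and $\so^m_{\le d}(G)\ge m^{s-1}$.
\end{theorem}

For fixed $d$, the worst case in terms of $s$ is therefore $m^{\Theta(s)}$. The second upper bound is polynomial in $s$ when $\ell$ is fixed, and it has the following consequences.

\begin{corollary}\label{cor:classes}
Let $\Cc$ be a monotone graph class, and let $n$ denote the number of vertices.
\begin{enumerate}
\item[(i)] All the parameters $\so_d$ are bounded on $\Cc$ if and only if $\Cc$ has bounded expansion.
\item[(ii)] If $\Cc$ is nowhere dense, then $\so^m_{\le d}(G)=O(n^\varepsilon)$ for $G\in\Cc$, for all fixed $d$, $m$ and $\varepsilon>0$.
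\item[(iii)] If $\Cc$ is not nowhere dense, then for some $d$ there are infinitely many $G\in\Cc$ with $\so_d(G)\ge\sqrt{n/d}$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:minor}
Graphs with no $K_t$ minor have strong odd chromatic number $2^{O(t\log t)}$.
\end{corollary}

Examples of Goetze et al.~\cite{GKKPPU} show that the last bound cannot be lowered below $2^{t-2}$.

The proof of Theorem~\ref{thm:main} has three parts. In Section~\ref{sec:links} we show that it suffices to consider minor models whose edges are long private paths, and that strong odd colorings bound the chromatic number of such minors. In Section~\ref{sec:partitions} we color the blocks of boundedly many partitions of a set. In Section~\ref{sec:main} we use (c) to split the vertex set into boundedly many parts, on each of which the balls behave like such blocks. Theorem~\ref{thm:bounds} has a separate short proof, given in Section~\ref{sec:bounds}.

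\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs.} Graphs are finite and simple, and the length of a path is its number of edges. We write $\Ball_\rho(u)$ for the set of vertices at distance at most $\rho$ from $u$. In a rooted tree, the root has depth $0$ and each vertex is its own ancestor. For bounded expansion and nowhere denseness we refer to~\cite{Sparsity}; we use them only through the results quoted below.

We often use two elementary facts. The chromatic number of a union of graphs is at most the product of their chromatic numbers. A graph that has an orientation with outdegrees at most $1$ is $3$-colorable.

Let $H^{(\lambda)}$ be the graph obtained from $H$ by replacing each edge by a path of length $\lambda$.

\begin{theorem}[Dvo\v{r}\'ak~\cite{Dv08}]\label{thm:dvorak}
For every $c$ there is $D$ such that every graph of minimum degree greater than $D$ has a subgraph $H^{(2)}$ with $\chi(H)>c$.
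\end{theorem}

\paragraph{Weak coloring numbers.} Fix a linear order on $V(G)$. For $w\le v$, let $\delta(v,w)$ be the distance between $v$ and $w$ in the subgraph induced by $\{z: z\ge w\}$, and let
\[\WR_\rho(v)=\{w\le v:\delta(v,w)\le\rho\}.\]
The number $\wcol_\rho(G)$ is the minimum of $\max_v|\WR_\rho(v)|$ over all orders. The definition gives:
\begin{enumerate}
\item[(W1)] If $w'\le w\le u$, then $\delta(w,w')\le\delta(u,w)+\delta(u,w')$.
\item[(W2)] If $z$ is the least vertex of a shortest $u$--$v$ path, then $\delta(u,z)+\delta(v,z)=\dist(u,v)$.
\end{enumerate}
A \emph{$d$-fan} from $v$ to a set $S$ is a family of paths of length at most $d$ from $v$ to $S\setminus\{v\}$ that pairwise share only $v$.

\begin{theorem}[\cite{Dv13,KY}]\label{thm:adm}
If $V(G)$ can be ordered so that every $d$-fan from a vertex to the set of smaller vertices has at most $N$ paths, then $\wcol_d(G)\le(N^d+1)^d$.
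\end{theorem}

\begin{theorem}[\cite{Zhu,NOdM}]\label{thm:sparse}
A class has bounded expansion if and only if each $\wcol_\rho$ is bounded on it. On a nowhere dense class, $\wcol_\rho(G)=O(|V(G)|^\varepsilon)$ for all fixed $\rho$ and $\varepsilon>0$. If a monotone class is not nowhere dense, then for some $\lambda\ge1$ it contains $K_t^{(\lambda)}$ for all $t$.
\end{theorem}

\paragraph{Semi-ladders.} A \emph{semi-ladder of order $\ell$} in a family of sets consists of elements $u_1,\dots,u_\ell$ and members $F_1,\dots,F_\ell$ of the family such that $u_i\notin F_i$ for all $i$, and $u_i\in F_j$ for $i<j$. The largest such $\ell$ is the \emph{semi-ladder index}. The index of a union of families is at most the sum of their indices.

\begin{theorem}[\cite{FPST}]\label{thm:ladder}
For every nowhere dense class $\Cc$ and every $\rho$, the families of radius-$\rho$ balls in the graphs of $\Cc$ have bounded semi-ladder index.
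\end{theorem}

\section{Linked models}\label{sec:links}

Fix $d\ge1$. We work with minor models in which the edges are represented by paths of a prescribed length.

\begin{definition}
Let $1\le\lambda\le2d$. A \emph{$\lambda$-model} of $H$ in $G$ consists of disjoint rooted trees $T_x$ in $G$, for $x\in V(H)$, and of one path in $G$ for each edge $xy$ of $H$, called its \emph{link}. The link has length $\lambda$ and joins some $p\in T_x$ to some $q\in T_y$ with
\[\depth(p)+\lambda+\depth(q)\le2d.\]
The interiors of the links are disjoint from each other and from the trees. We let $\kappa_\lambda(G)$ be the largest chromatic number of a graph with a $\lambda$-model in $G$, and we put $\kappa_{2d+1}(G)=0$.
\end{definition}

Moving the first edge of each link into the adjacent tree shows that $\kappa_{\lambda+1}(G)\le\kappa_\lambda(G)$.

\begin{observation}\label{obs:sandwich}
The largest chromatic number of a depth-$(d-\frac12)$ minor of $G$ lies between $\kappa_{d+1}(G)$ and $\kappa_1(G)$.
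\end{observation}
\begin{proof}
Every depth-$(d-\frac12)$ minor has a $1$-model. Conversely, take a $(d+1)$-model and delete the tree vertices of depth greater than $d$. For a link from $p$ to $q$, add its first $d-\depth(p)$ interior vertices to the tree of $p$, and the others to the tree of $q$. The two sides then meet in an edge whose ends have depths $d$ and $\depth(p)+\depth(q)\le d-1$. So the modeled graph is a depth-$(d-\frac12)$ minor.
\end{proof}

The next lemma lets us lengthen the links whenever they form a sparse graph.

\begin{lemma}\label{lem:lengthen}
Suppose that $H$ has a $\lambda$-model in $G$ whose links can be oriented so that no vertex is the tail of two links. Then $\chi(H)\le\max\{3,\kappa_{\lambda+1}(G)\}^{6d}$.
\end{lemma}
\begin{proof}
Sort the links by the depth $i\in\{0,\dots,2d-1\}$ of the tail. The links with $i=0$ represent a subgraph of $H$ oriented with outdegrees at most $1$, which is $3$-colorable.

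Now fix $i\ge1$. For each link whose tail has depth $i$ and whose head has depth at least $i$, draw an arc from the tail to the depth-$i$ ancestor of the head. This gives a loopless digraph with outdegrees at most $1$ on the vertices of depth $i$. Color it properly with three colors, and split the links with tail at depth $i$ into three groups by the color of the tail.

Within one group, no tail is an ancestor of a head. So we may keep only the links of this group, delete from the trees the subtrees rooted at their tails, and extend each link by the edge from its tail to the parent of the tail. The result is a $(\lambda+1)$-model of the corresponding subgraph of $H$. Thus $H$ is a union of at most $6d$ graphs, each of chromatic number at most $\max\{3,\kappa_{\lambda+1}(G)\}$.
\end{proof}

We now show that strong odd colorings control the models with long links.

\begin{lemma}\label{lem:parity}
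If $\so_d(G')\le c$ for every subgraph $G'$ of $G$, then $\kappa_{d+1}(G)$ is bounded in terms of $c$ and $d$.
\end{lemma}
\begin{proof}
By downward induction on $\lambda$, it suffices to prove that
\[\kappa_\lambda(G)\le(d+1)^c\cdot\max\{3,\kappa_{\lambda+1}(G)\}^{6d}\qquad\text{for }d+1\le\lambda\le2d.\]
Take a $\lambda$-model of a graph $H$ and orient its links arbitrarily. For each vertex that is the tail of some link, select one such link. Let $H_1$ and $H_2$ be the spanning subgraphs of $H$ represented by the selected and the unselected links, respectively. Lemma~\ref{lem:lengthen} applies to $H_1$, so it remains to show that $\chi(H_2)\le(d+1)^c$.

Let $G'$ consist of the trees, the unselected links, and the first edge of each selected link. Since $\lambda\ge2$, every tail has a neighbor of degree $1$ in $G'$. All balls below are taken in $G'$. Let $\phi$ be a proper $c$-coloring of $G'$ that is $2$-odd on the balls of radius $d$. For $x\in V(H)$, let $C_x(\rho)$ be the set of colors in the radius-$\rho$ ball around the root of $T_x$. The chain $C_x(0)\subseteq\dots\subseteq C_x(d-1)$ takes one of at most $(d+1)^c$ values. We show that vertices adjacent in $H_2$ have different chains.

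Let $z_0z_1\dots z_\lambda$ be an unselected link with tail $z_0\in T_x$ and head $z_\lambda\in T_y$, and put $B=\Ball_{d-1}(z_0)$. The coloring $\phi$ is $2$-odd on $B$. Indeed, for $d=1$ the set $B$ is a singleton, and for $d\ge2$ it is the radius-$d$ ball around a degree-$1$ neighbor of $z_0$. Next,
\[\Ball_d(z_1)=B\cup\{z_d,z_{d+1}\}.\]
Neither $z_d$ nor $z_{d+1}$ lies in $B$, because a path from $T_x$ to $T_y$ must traverse a whole link. These two vertices are adjacent, so they have different colors. Hence the color $\phi(z_{d+1})$ occurs exactly once more in $\Ball_d(z_1)$ than in $B$. Since $\phi$ is $2$-odd on both sets, this color does not occur in $B$.

Let $\rho=d-1-\depth(z_0)$, which is nonnegative because $\lambda\ge d+1$. The radius-$\rho$ ball around the root of $T_x$ is contained in $B$, so $\phi(z_{d+1})\notin C_x(\rho)$. The distance from the root of $T_y$ to $z_{d+1}$ is at most $\depth(z_\lambda)+\lambda-d-1\le\rho$, so $\phi(z_{d+1})\in C_y(\rho)$.
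\end{proof}

Long links in turn control all the others.

\begin{lemma}\label{lem:all}
Both $\kappa_1(G)$ and $\wcol_d(G)$ are bounded in terms of $\kappa_{d+1}(G)$ and $d$.
\end{lemma}
\begin{proof}
If $H^{(\lambda)}\subseteq G$ and $d<\lambda\le2d$, then $\chi(H)\le\kappa_\lambda(G)\le\kappa_{d+1}(G)$. By Theorem~\ref{thm:dvorak}, a bound on the chromatic number of all $H$ with $H^{(2\lambda)}\subseteq G$ gives a bound on the degeneracy, and hence on the chromatic number, of all $H$ with $H^{(\lambda)}\subseteq G$. Apply this for $\lambda=d,d-1,\dots,1$ in turn, and add up the bounds on the degeneracy. We obtain a number $D\ge1$, depending only on $\kappa_{d+1}(G)$ and $d$, with the following property:
\begin{quote}
$(*)$ If $G$ contains a subdivision of $J$ in which all paths have length at most $d$, then $J$ has an orientation with outdegrees at most $D$.
\end{quote}

Consider a $\lambda$-model with $\lambda\le d$. Its links form a subdivision of a simple graph on the tree vertices. By $(*)$, the links split into $D$ groups to which Lemma~\ref{lem:lengthen} applies. Hence $\kappa_\lambda(G)\le\max\{3,\kappa_{\lambda+1}(G)\}^{6dD}$ for $\lambda\le d$, and this bounds $\kappa_1(G)$.

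Bounds on $\wcol_d$ from conditions like $(*)$ are standard (compare~\cite{Zhu}), but we give the argument to confirm the path lengths. Let $S\subseteq V(G)$ be nonempty, and for each $v\in S$ fix a largest $d$-fan from $v$ to $S$. Put $S_0=S$. Given $S_t$, take a maximal family $\mathcal Q_t$ of internally disjoint paths of length at most $d$ that have their interiors outside $S_t$ and join pairwise different pairs of vertices of $S_t$. Let $S_{t+1}$ be $S_t$ together with these interiors. By $(*)$ we have $|\mathcal Q_t|\le D|S_t|$, and so $|S_t|\le(1+dD)^t|S|$.

For a path $P$ in the fan of $v$, let $P_t$ be its initial segment up to the first vertex of $S_t\setminus\{v\}$. The lengths of $P_0,\dots,P_d$ are nonincreasing and lie between $1$ and $d$, so $P_t=P_{t+1}$ for some $t<d$. By maximality, the ends of this $P_t$ are joined by a member of $\mathcal Q_t$. Each member of $\mathcal Q_t$ accounts in this way for at most two fan paths, one from each of its ends. So the fans contain at most $N|S|$ paths in total, where $N=2dD(1+dD)^d$, and one of them has at most $N$ paths.

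Starting from $S=V(G)$, repeatedly remove the vertex with such a fan and place it after all the remaining vertices. Theorem~\ref{thm:adm} applies to the resulting order.
\end{proof}

\section{Systems of partitions}\label{sec:partitions}

For two partitions, the lemma below is a statement about edge-colorings of bipartite multigraphs, of a kind studied since Pyber~\cite{Pyber}. Goetze et al.~\cite[Question~2]{GKKPPU} raised the corresponding question for all set systems of bounded degree and pointed out its relevance for radius $1$. We prove the case that we need as a tool.

\begin{lemma}\label{lem:partitions}
For all $r\ge0$ and $m\ge2$ there is $q(r,m)$ such that, for any partitions $\Pp_1,\dots,\Pp_r$ of a finite set $U$, some coloring of $U$ with $q(r,m)$ colors is $m$-odd on every block of every $\Pp_i$.
\end{lemma}
\begin{proof}
We use induction on $r$. For $r=0$ one color is enough. For $r\ge1$, put $q=q(r-1,m)$, $N=rq(m-1)$ and $M=rN$. Blocks of different partitions are regarded as different, and two elements \emph{touch} if they share a block.

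Choose a maximal set $R\subseteq U$ such that every block contains at most $M$ elements of $R$, and any two elements of $R$ share at most one block. An element of $R$ touches fewer than $rM$ others, so $R$ has a coloring $\theta$ with $rM$ colors in which touching elements differ. Call a block \emph{full} if it contains $M$ elements of $R$. By maximality, every $u\in U\setminus R$ shares two blocks with some $g(u)\in R$, or lies in a full block. We divide $U\setminus R$ into boundedly many groups, and we give each group a palette of its own.

\emph{Elements sharing two blocks with an element of $R$.} Group these elements $u$ by the color $\theta(g(u))$ and by a pair $i<j$ such that $u$ and $g(u)$ share blocks of $\Pp_i$ and $\Pp_j$. Let $u,u'$ be in one group. If $g(u)=g(u')$, then $u$ and $u'$ are together in both $\Pp_i$ and $\Pp_j$. Otherwise $g(u)$ and $g(u')$ do not touch, and $u$ and $u'$ are separated in both partitions. So $\Pp_i$ and $\Pp_j$ agree on the group, and by induction $q$ colors suffice for it.

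\emph{The other elements of $U\setminus R$.} Any $t$ full blocks together contain at least $tM/r=tN$ elements of $R$. By Hall's theorem, we can choose pairwise disjoint sets $R_X\subseteq R\cap X$ of size $N$, one for each full block $X$. Split each $R_X$ into $r$ parts $R_X^1,\dots,R_X^r$ of size $q(m-1)$.

Say that two full blocks $X,X'$ conflict if an element of $R_X$ touches an element of $R_{X'}$. Each full block conflicts with at most $NrM$ others. We can therefore divide the full blocks into at most $r(NrM+1)$ families, each free of conflicts and contained in a single partition.

Let $\mathcal X\subseteq\Pp_i$ be one of these families. A block outside $\Pp_i$ contains at most one element of $\bigcup_{X\in\mathcal X}R_X$, because two elements of the same $R_X$ already share $X$, and elements of different sets $R_X$ do not touch. An element $u$ that lies in a block of $\mathcal X$ lies in only $r-1$ blocks outside $\Pp_i$. Hence there is $j\in\{1,\dots,r\}$ such that none of these $r-1$ blocks meets $\bigcup_{X\in\mathcal X}R_X^j$. Assign each remaining element of $U\setminus R$ to one such group $(\mathcal X,j)$.

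By induction, color the group $(\mathcal X,j)$ with $q$ colors so that the coloring is $m$-odd on the blocks outside $\Pp_i$. Then, for each $X\in\mathcal X$ and each of the $q$ colors, give that color to at most $m-1$ new elements of $R_X^j$, so that it occurs $1\bmod m$ times in $X$. This settles $\Pp_i$, since the palette is not used in its other blocks. It does no harm elsewhere: a block outside $\Pp_i$ that contains a newly colored element contains no other element colored from this palette.

Different groups use disjoint subsets of $R$. Finally, color the unused elements of $R$ by $\theta$, with a fresh palette. Each of these colors occurs at most once in each block.
\end{proof}

\section{Main proof}\label{sec:main}

Throughout this section, $G$ is a graph with an order in which $|\WR_d(v)|\le k$ for all $v$. The word \emph{bounded} means bounded in terms of $d$, $k$ and $\kappa_1(G)$.

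\paragraph{Routes and forks.} For each vertex $w$, fix a breadth-first search tree rooted at $w$ in the subgraph induced by $\{z:z\ge w\}$, and truncate it at depth $d$. This tree contains $v$, at depth $\delta(v,w)$, exactly when $w\in\WR_d(v)$. A \emph{leg} is a path in one of these trees that leads from a vertex to one of its ancestors; it may have length $0$. A \emph{route} is a directed path that is the concatenation of two legs. Subpaths of routes are routes, and at most $k^2(d+1)^2$ routes start at any vertex. We also have:
\begin{enumerate}
\item[(R)] If $w\in\WR_d(v)$ and $w'\in\WR_d(w)$, then some route from $v$ to $w'$ has length at most $\delta(v,w)+\delta(w,w')$.
\end{enumerate}
To see this, follow the leg from $v$ to $w$ until it first meets the leg from $w$ to $w'$, and then switch.

A \emph{fork} is a pair of routes with the same first vertex. Its \emph{length} is the sum of their lengths, and its \emph{ends} are their last vertices. Routes and forks play a role similar to that of transitive fraternal augmentations~\cite{Sparsity}. The graph formed by the ends of forks may be dense, but the next lemma shows that it can still be colored.

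\begin{lemma}\label{lem:fork}
There is a coloring $\psi$ of $V(G)$ with a bounded number of colors such that, in every fork of length at most $2d$, the ends coincide or have different colors.
\end{lemma}
\begin{proof}
For $L=0,\dots,2d$ we construct a coloring $\psi_L$ that has this property for forks of length at most $L$. We take $\psi_0$ to be constant. Let $L\ge1$, and call a fork of length $L$ \emph{bad} if its ends are distinct but have the same color under $\psi_{L-1}$.

The routes of a bad fork share only their first vertex, since otherwise their final segments would form a shorter fork with the same ends. So a bad fork is a path $z_0\dots z_L$ whose two routes start at some $z_p$. Every proper subpath of this path comes from a shorter fork. Hence $z_0,z_L$ is the only pair of its vertices with equal colors under $\psi_{L-1}$.

Assign to each interior vertex $z_i$ the route $z_iz_{i-1}\dots z_0$ if $i\le p$, and the route $z_iz_{i+1}\dots z_L$ if $i>p$. Number the routes starting at each vertex of $G$. The \emph{pattern} of the bad fork consists of $p$, the colors $\psi_{L-1}(z_0),\dots,\psi_{L-1}(z_L)$, and the numbers of the routes assigned to $z_1,\dots,z_{L-1}$. The number of patterns is bounded.

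Fix a pattern, and let $H$ be the graph whose edges are the pairs of ends of the bad forks with this pattern. Let $z$ be an interior vertex of one of these forks. Its color shows that $z$ is not a vertex of $H$, and that it has the same position in every one of these forks that contains it. So $z$ is assigned the same route in all of them. Declare the second vertex of this route to be the parent of $z$. This defines disjoint trees rooted at the vertices of $H$.

Each of our forks now descends from the root in one tree, crosses one edge, and ascends to the root in another tree. As $L\le2d$, this is a $1$-model of $H$, so $\chi(H)\le\kappa_1(G)$. Let $\psi_L$ be the product of $\psi_{L-1}$ and of optimal proper colorings of the graphs $H$, extended arbitrarily to $V(G)$, over all patterns.
\end{proof}

\paragraph{Types.} Fix $\psi$ as in Lemma~\ref{lem:fork}. The \emph{type} of $v$ is the sequence of pairs $(\psi(w),\delta(v,w))$, where $w$ runs through $\WR_d(v)$ in increasing order. Similar records are used in~\cite{RSS}. The number of types is bounded. The last entry of the type of $v$ is $(\psi(v),0)$, and every edge is a leg in one direction, so adjacent vertices have different types.

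Let $A$ be the set of vertices of a given type $((\gamma_1,a_1),\dots,(\gamma_r,a_r))$, where $r\le k$. For $v\in A$, let $f_i(v)$ be the $i$th vertex of $\WR_d(v)$. Let $\Pp_i$ be the partition of $A$ into the nonempty fibers of $f_i$.

\begin{lemma}\label{lem:blocks}
If $B$ is a ball of radius at most $d$, then $A\cap B$ is empty or is a block of some $\Pp_i$.
\end{lemma}
\begin{proof}
Let $u$ be the center of $B$ and $\rho\le d$ its radius. Call a pair $(i,w)$ \emph{relevant} if $f_i^{-1}(w)\ne\emptyset$, $w\in\WR_d(u)$ and $\delta(u,w)+a_i\le\rho$. By (W2), $A\cap B$ is the union of the blocks $f_i^{-1}(w)$ over the relevant pairs. So it suffices to show that any two of these blocks are nested.

Let $(i,w)$ and $(j,w')$ be relevant. Then $\psi(w')=\gamma_j$, and
\[\delta(u,w)+\delta(u,w')\le2d-a_i-a_j.\]
Hence $\delta(u,w)+\delta(u,w')\le d$ or $a_i+a_j\le d$.

\emph{Case 1: $\delta(u,w)+\delta(u,w')\le d$.} By symmetry, assume $w'\le w$. By (W1), we have $w'\in\WR_d(w)$ and $\delta(w,w')\le2d-a_i-a_j$. Take any $v\in f_i^{-1}(w)$. By (R), there is a route from $v$ to $w'$ of length at most $2d-a_j$. There is also a route from $v$ to $f_j(v)$ of length $a_j$.

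\emph{Case 2: $a_i+a_j\le d$.} By symmetry, assume $j\le i$. Take any $v\in f_i^{-1}(w)$. Then $f_j(v)\le w$, so (W1) gives $f_j(v)\in\WR_d(w)$ and $\delta(w,f_j(v))\le a_i+a_j$. By (R), there is a route from $u$ to $f_j(v)$ of length at most $\delta(u,w)+a_i+a_j\le d+a_j$. There is also a route from $u$ to $w'$ of length at most $d-a_j$.

In both cases, $f_j(v)$ and $w'$ are the ends of a fork of length at most $2d$. Both have color $\gamma_j$, so they are equal. Thus $f_i^{-1}(w)\subseteq f_j^{-1}(w')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (b) implies (a). If (a) holds and $\Cc$ is monotone, then $\kappa_{d+1}$ is bounded on $\Cc$ by Lemma~\ref{lem:parity}. So $\kappa_1$ is bounded by Lemma~\ref{lem:all}, and (c) follows from Observation~\ref{obs:sandwich}.

Now let $\Cc$ be any class satisfying (c). By Observation~\ref{obs:sandwich} and Lemma~\ref{lem:all}, both $\wcol_d$ and $\kappa_1$ are bounded on $\Cc$. Each $G\in\Cc$ therefore splits into boundedly many type classes, and these are independent sets. Color each class by applying Lemma~\ref{lem:partitions} to its partitions $\Pp_1,\dots,\Pp_r$, with disjoint palettes for different classes. The coloring is proper, and by Lemma~\ref{lem:blocks} it is $m$-odd on every ball of radius at most $d$. This proves (b).
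\end{proof}

\paragraph{Two examples.} First, condition (c) allows dense minors. The graph $K_{n,n}^{(2d)}$ has $K_{n,n}$ as a depth-$(d-\frac12)$ minor, yet it satisfies $\kappa_1\le10$. To see this, take a $1$-model of $H$, and for each edge of $H$ consider the corresponding path between two roots. If the path contains two vertices of $K_{n,n}$, these are its ends, and such edges form a bipartite graph. Otherwise, orient the edge away from a tree whose part of the path avoids $V(K_{n,n})$. The path can leave the root of that tree in only two directions, so all outdegrees are at most $2$, and these edges form a $5$-colorable graph.

Second, subdivisions do not suffice when $d\ge2$. Take disjoint edges $x_1y_1,\dots,x_ny_n$, and for all $i<j$ join $y_i$ to $x_j$ by a new path of length $2d-1$. This graph $G_n$ is a $(2d-1)$-model of $K_n$, and $2d-1\ge d+1$. By Lemma~\ref{lem:parity}, $\so_d$ is unbounded on the subgraphs of the graphs $G_n$. However, every graph $H$ that has a subdivision in $G_n$ with paths of length at most $2d$ is $6$-colorable. It is enough to color the vertices of degree at least $3$, which are among the $x_i$ and $y_i$. A path between two of them either is one of the new paths, or has an edge $x_iy_i$ at one end. Paths of the first kind give a bipartite graph, and those of the second kind give a graph with an orientation of outdegree at most $1$.

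\section{Explicit bounds}\label{sec:bounds}

Like Pilipczuk~\cite{Pil}, we split the vertex set recursively into pieces contained in balls, and we bound the depth of the recursion by the semi-ladder index. We obtain the pieces directly from a vertex order, in the spirit of the clustering in~\cite{NOPZ}.

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
Fix an order with $|\WR_{4d}(v)|\le s$ for all $v$. Greedily choose a coloring $\psi$ with $s$ colors such that $\psi(w)\ne\psi(v)$ whenever $w\in\WR_{4d}(v)\setminus\{v\}$. By (W1), $\psi$ is injective on each set $\WR_d(v)$.

We build a rooted tree whose nodes are sets of vertices, starting with the root $V(G)$. Let $W$ be a node that has not been declared a leaf, and let $v\in W$. Call $w\in\WR_d(v)$ \emph{eligible} if $w=v$ or $W\not\subseteq\Ball_{\delta(v,w)}(w)$. The \emph{pivot} of $v$ at $W$ is the pair $(w,\delta(v,w))$ with $w$ the least eligible vertex. The children of $W$ are the classes of vertices with equal pivots. A child with pivot $(v,0)$ is the set $\{v\}$, and we declare it a leaf.

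A child with pivot $(w,a)$ is contained in $\Ball_a(w)$. Also, a vertex that is not eligible for $v$ at some node is not eligible for $v$ further down. So the successive pivots $(w_1,a_1),\dots,(w_j,a_j)$ of $v$ satisfy $w_1<\dots<w_j=v$. For $t<j$, the ball $\Ball_{a_t}(w_t)$ misses some vertex of the node at which it was chosen, but contains all later nodes of the branch. In reverse order, these vertices and balls form a semi-ladder. Hence $j\le\ell+1$.

The \emph{signature} of $v$ is the unordered set $\{(\psi(w_t),a_t):1\le t\le j\}$. It has $j$ elements, with distinct first coordinates. It determines $\psi(v)$, so the vertices with a given signature form an independent set. Let $A$ be such a set.

\begin{claim}\label{cl:node}
If a ball $B$ of radius at most $d$ meets $A$, then $A\cap B=A\cap W$ for some node $W$.
\end{claim}
\begin{proof}
Let $u$ be the center of $B$, and let $W$ be the deepest node containing $A\cap B$. It suffices to show that $W\subseteq B$. Suppose not. Then $W$ is not a leaf, and there are $v,v'\in A\cap B$ with different pivots $(w,a)$ and $(w',a')$ at $W$. Assume $w\le w'$.

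Let $z$ be the least vertex of a shortest $u$--$v$ path. By (W2), we have $z\in\WR_d(v)$ and $\Ball_{\delta(v,z)}(z)\subseteq B$. So $z$ is eligible for $v$ at $W$, and all vertices of this path are at least $w$. Likewise, all vertices of a shortest $u$--$v'$ path are at least $w'$.

As $v$ and $v'$ have the same signature, $v'$ has a pivot $(y,a)$ with $\psi(y)=\psi(w)$. If this pivot were chosen above $W$, it would also be an earlier pivot of $v$, which is impossible because $\psi$ is injective on $\WR_d(v)$. So $y\ge w'\ge w$. There is thus a walk of length at most $4d$ from $y$ through $v'$, $u$ and $v$ to $w$, all of whose vertices are at least $w$. Hence $w\in\WR_{4d}(y)$, and $\psi(y)=\psi(w)$ forces $y=w$. But then $w'=w$ and $a'=a$, a contradiction.
\end{proof}

Suppose that the signature of $A$ has $j$ elements, so the leaves of the vertices of $A$ are at depth $j$. For each node $W$ at depth $j-t$, we color $A\cap W$ with $m^t$ colors so that the coloring is $m$-odd on $A\cap W'$ for all descendants $W'$ of $W$, including $W$ itself. For $t=0$ there is at most one vertex to color.

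For $t\ge1$, color the children of $W$ inductively from a common palette. For each color $\gamma$, split the children in which $\gamma$ occurs into at most $m$ groups, each of size $1\bmod m$. This is possible with one large group and at most $m-1$ singletons. In the $h$th group, rename $\gamma$ to $(\gamma,h)$. Inside a child the colors are only renamed, and in $A\cap W$ each color that occurs does so $1\bmod m$ times.

By Claim~\ref{cl:node}, the resulting coloring of $A$ is $m$-odd on all balls of radius at most $d$. There are at most $\binom sj(d+1)^j$ signatures of size $j$. With disjoint palettes for different signatures, we get
\[\so^m_{\le d}(G)\le\sum_{j\le\ell+1}\binom sj\bigl(m(d+1)\bigr)^j,\]
which implies both upper bounds.

For the lower bound we use the $m$-ary version of an example from~\cite{GKKPPU}. Take the vertices of a complete $m$-ary tree with leaves at depth $s-1$, and join each leaf to all its proper ancestors, with no other edges. If the vertices are ordered by depth, each $\WR_\rho(v)$ consists of ancestors of $v$. So $\wcol_{4d}\le s$.

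Consider a proper coloring that is $m$-odd on the balls of radius $1$. It is $m$-odd on the set of leaves below any internal node. By induction from the bottom, these leaves have distinct colors: a color occurs at most once below each of the $m$ children, so it occurs at most $m$ times, and hence at most once. So $m^{s-1}$ colors are needed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
If $\Cc$ has bounded expansion, then every $\so_d$ is bounded by Theorems~\ref{thm:bounds} and~\ref{thm:sparse}. Conversely, if every $\so_d$ is bounded, then so is every $\wcol_d$ by Lemmas~\ref{lem:parity} and~\ref{lem:all}, and Theorem~\ref{thm:sparse} gives (i).

For (ii), Theorem~\ref{thm:ladder} applied to the radii $0,\dots,d$ bounds $\ell$ by a constant, and Theorem~\ref{thm:sparse} gives $s=O(n^{\varepsilon/(\ell+1)})$. Now use the second bound of Theorem~\ref{thm:bounds}.

For (iii), Theorem~\ref{thm:sparse} gives $d$ such that $\Cc$ contains all graphs $K_t^{(d)}$, and hence all graphs $K_t^{(2d)}$. Let $z_0\dots z_{2d}$ be the path replacing an edge of $K_t$. The ball $\Ball_d(z_d)$ is exactly this path, while $\Ball_d(z_{d-1})$ is obtained from it by removing $z_{2d}$ and adding the neighbors of $z_0$. If a proper coloring gave $z_0$ and $z_{2d}$ the same color, the counts of this color in the two balls would be consecutive positive integers. So $\so_d(K_t^{(2d)})\ge t$, and this graph has at most $dt^2$ vertices.
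\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minor}]
Let $G$ have no $K_t$ minor, where we may assume $t\ge4$. Van den Heuvel et al.~\cite{HOQRS} proved that $\wcol_\rho(G)\le\binom{\rho+t-2}{t-2}(t-3)(2\rho+1)$, so $\wcol_4(G)=O(t^5)$.

Suppose that the balls of radius at most $1$ contain a semi-ladder of order $3t$. Its elements are distinct, and so are its balls. The last $t$ balls contain the first $2t$ elements, so they have radius $1$ and distinct centers. At least $t$ of those elements are not among these centers. This gives a subgraph $K_{t,t}$, and hence a $K_t$ minor. So $\ell<3t$, and Theorem~\ref{thm:bounds} with $d=1$ and $m=2$ gives the result.
\end{proof}

\section{Conclusions}

Theorem~\ref{thm:main} settles, radius by radius, which monotone classes satisfy the conclusion of Pilipczuk's theorem. We have not obtained a characterization for hereditary classes. There condition (c) is sufficient but not necessary, as complete bipartite graphs show.

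Pilipczuk~\cite{Pil} also asked whether bounded subchromatic number is necessary for a hereditary class of set systems to have bounded strong odd chromatic number. It is not. The rows and columns of an $n\times n$ grid, and all their induced subsystems, can be colored with $q(2,2)$ colors by Lemma~\ref{lem:partitions}. On the other hand, a set of cells inducing a disjoint union of cliques in the Gaifman graph corresponds to a star forest in $K_{n,n}$. It has fewer than $2n$ cells, so the subchromatic number exceeds $n/2$. A full characterization for set systems remains open.

Two quantitative questions are also left open. The constants obtained from condition (c) alone are very large, and we do not know their true order. For $K_t$-minor-free graphs, the largest strong odd chromatic number lies between $2^{t-2}$ and $2^{O(t\log t)}$, and we do not know whether the logarithm is needed.

\end{document}
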